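\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,bm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bone}{{\bm 1}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Exact Ratio $1-c/\ee$ for Submodular Maximization with Bounded Curvature under a Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function of curvature at most $c$ on $n$ elements under a knapsack constraint.
Yoshida obtained the ratio $1-c/\ee-\epsilon$ in time exponential in $\poly(1/\epsilon)$.
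We give a randomized algorithm that attains the optimal ratio $1-c/\ee$ exactly, in time $n^{\polylog(1/c)}$.
It is polynomial for every fixed $c>0$, and it yields the ratio $1-c/\ee-\epsilon$ for all $c\in[0,1]$ in time $n^{\polylog(1/\epsilon)}$.

We also prove that a running time of this form is necessary: the exponent of $n$ must be at least $(\log(1/c))^{1/2-o(1)}$.
In particular, no algorithm achieves $1-c/\ee-\epsilon$ with $\poly(n,1/\epsilon)$ value queries, although such algorithms exist for $c=0$ and for $c=1$.
\end{abstract}

\section{Introduction}

Let $E$ be a set of $n\ge2$ elements, $f:2^E\to\bbR_+$ a monotone submodular function with $f(\emptyset)=0$, and $w:E\to\bbR_+$ a weight function.
The subject of this paper is the problem
\[
  \text{maximize } f(S)\quad\text{subject to } w(S)\le 1\text{ and }S\subseteq E .
\]
For general $f$, the best ratio achievable in polynomial time is $1-1/\ee$~\cite{Svi,Feige,NW}.
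For linear $f$, this is the knapsack problem, which is NP-hard and has a fully polynomial approximation scheme.
The two cases are the ends of a scale measured by the \emph{(total) curvature} $c_f$~\cite{CC}, the least $c\in[0,1]$ such that
\[
  f(E)-f(E-e)\ge(1-c)f(e)\qquad\text{for all }e\in E .
\]

Sviridenko, Vondr\'ak, and Ward~\cite{SVW} showed that polynomially many value queries cannot beat $1-c_f/\ee$ by a constant, even for unit weights.
Yoshida~\cite{Yos} gave a randomized algorithm for the knapsack constraint with ratio $1-c_f/\ee-\epsilon$ and running time $O(n^5+n^4\polylog(n)\cdot(1/\epsilon)^{\poly(1/\epsilon)})$.
The two ends of the scale suggest two questions.
Can the loss of $\epsilon$ be removed, as it can for $c_f=1$?
Can the dependence on $1/\epsilon$ be made polynomial, as it can for $c_f=0$?

We answer the first question affirmatively for every positive curvature.

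\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $f$, $w$, and $c\in(0,1]$ with $c\ge c_f$, always outputs a set $S$ with $w(S)\le1$, and satisfies
\[
  \E[f(S)]\ge\Bigl(1-\frac{c}{\ee}\Bigr)f(O),
\]
where $O$ is an optimal solution.
Its running time is $n^{O(\log^{15}(2/c))}$.
\end{theorem}

The guarantee can also be made to hold with probability $1-\ee^{-n}$.
Taking $c=\max(c_f,\epsilon)$ gives the ratio $1-c_f/\ee-\epsilon$ for every $f$ in time $n^{\polylog(1/\epsilon)}$.
The dependence on $1/\epsilon$ thus drops from exponential to quasi-polynomial.
It cannot drop to polynomial: the answer to the second question is negative.

\begin{theorem}\label{thm:lower}
Fix an integer $a\ge1$.
There are arbitrarily small $c>0$, each with an integer $n=2^{(1+o(1))\log^a(1/c)}$, for which the following holds.
Every randomized algorithm with expected approximation ratio $1-c/\ee-c^2$ on the $n$-element instances with $c_f\le c$ makes
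\[
  n^{\Omega\left(\sqrt{\log(1/c)}\,/\,(\log\log(1/c))^{7/2}\right)}
\]
value queries in the worst case.
\end{theorem}

With $\epsilon=c^2$, this unconditionally rules out the ratio $1-c_f/\ee-\epsilon$ in time $2^{\polylog(1/\epsilon)}\poly(n)$.
Together, the theorems show that the complexity of reaching $1-c/\ee$ has the form $n^{\log^{\Theta(1)}(1/c)}$.

We do not determine the power of the logarithm, which lies between $1/2$ and $15$.
Also, for fixed $\epsilon$ the running time in~\cite{Yos} has a smaller degree in $n$ than ours.
By Theorem~\ref{thm:lower}, a growing degree is unavoidable if the dependence on $1/\epsilon$ is quasi-polynomial.
We leave open whether the exact ratio is attainable in time $\varphi(c)\poly(n)$ for some faster-growing function $\varphi$.

\subsection{Proof technique}

As in~\cite{SVW,Yos}, we write $f=g+\ell$ with $g$ submodular and $\ell$ linear, and aim for $(1-1/\ee)g(O)+\ell(O)$.
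After scaling, an element is worth at most $1$ in $g$ and at most $N=O(1/c)$ in $\ell$.
Each element of $O$ that we enumerate gains a constant, but dropping one element to restore feasibility may lose $N$.
The usual combination of enumeration and rounding would therefore take time $n^{O(1/c)}$.
We reduce the loss to $\polylog(N)$, which requires matching the integer part of $\ell(O)$ exactly without exceeding the budget.

There are two ingredients.
The first is a structural dichotomy.
After guessing $\polylog(N)$ elements, for every remaining element either we know whether it lies in $O$, or we can add or remove it and cancel the effect by an exchange among the guessed elements.
The second is a rounding procedure.
We encode the value and the weight by $O(\log N)$ linear forms with bounded coefficients, and keep these forms nearly fixed by a self-correcting Markov chain.
The remaining error is cancelled by the exchanges.
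The rounding need not preserve the multilinear extension.
We show instead that it nearly preserves a first-order condition for the potential of Filmus and Ward~\cite{FW}, and we find a point satisfying this condition by online gradient ascent.

For the lower bound, the weights force every competitive solution to cover the points of $\mathbb F_q^2$ uniformly by graphs of low-degree polynomials.
In a uniform cover, the graphs meet slightly less often than random graphs of polynomials do.
We perturb the hard function of Nemhauser and Wolsey~\cite{NW} so that this deficit costs almost $q$ elements' worth of value, although it is enforced by weights of only $O(q^2\log q)$ bits.

\subsection{Related work}

Conforti and Cornu\'ejols~\cite{CC} proved the ratio $(1-\ee^{-c_f})/c_f$ for the greedy algorithm under a cardinality constraint.
The ratio $1-c_f/\ee-\epsilon$ for a matroid constraint is due to~\cite{SVW}.
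Simpler and faster algorithms for sums of submodular and linear functions were given by Feldman~\cite{Fel} and Harshaw \emph{et al.}~\cite{HFWK}.
For a knapsack constraint and $0<c_f<1$, we know of no improvement on~\cite{Yos}.

Without a curvature assumption, the $O(n^5)$ queries of Sviridenko~\cite{Svi} were reduced to $O(n^4)$ in~\cite{KSS,FNS}, and recently to $O(n^2)$ by Jiang \emph{et al.}~\cite{Jiang}.
The latter paper also proves an $\Omega(n^{4/3})$ lower bound for deterministic algorithms, by a different perturbation of the exponential reference function.
Ene and Nguyen~\cite{EN} obtain $1-1/\ee-\epsilon$ in nearly linear time for fixed $\epsilon$.
Mizrachi \emph{et al.}~\cite{MSSU} study packing together with covering constraints, and Ganz Rozenman \emph{et al.}~\cite{GKSS} analyze a random process of single swaps for matroid constraints.

We borrow several tools.
Our dichotomy combines Yao's hybrid argument~\cite{Yao} with minimax-based sample compression~\cite{MY}, and is close in spirit to the inference technique of Kane, Lovett, and Moran~\cite{KLM}.
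Our rounding uses pivotal sampling~\cite{DT} and outlier removal~\cite{DV}, and its linear feedback resembles the self-balancing walk of Alweiss, Liu, and Sawhney~\cite{ALS}.

\subsection{Organization}
Section~\ref{sec:pre} collects notation and basic lemmas.
Section~\ref{sec:red} derives Theorem~\ref{thm:main} from an additive guarantee for a submodular plus a linear function, which is proved in Section~\ref{sec:alg}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Section~\ref{sec:app} treats budget allocation.

\section{Preliminaries}\label{sec:pre}

We write $f_S(T)=f(S\cup T)-f(S)$ and $y_+=\max(y,0)$, and $\log$ has base $2$.
We identify a set $S$ with its characteristic vector $\bone_S$.
A function $u$ on $E$ is extended linearly, so that $u(S)=\sum_{e\in S}u(e)$ and $u(x)=\sum_ex_eu(e)$.
Oracle calls, arithmetic operations, and random draws have unit cost.
We solve linear and convex quadratic programs, and suppress factors polynomial in the bit length of the input.

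For $\Phi:2^E\to\bbR$, let $\partial_e\Phi(S)=\Phi(S+e)-\Phi(S-e)$, and let $\nabla\Phi(S)$ be the vector of these numbers.
We call $\Phi$ \emph{regular} if it is submodular and, for all $e$ and $S$,
\begin{equation}\label{eq:regular}
  0\le\partial_e\Phi(S)\le2,\qquad
  \sum_{e'\in S}\bigl(\partial_e\Phi(S-e')-\partial_e\Phi(S)\bigr)\le1 .
\end{equation}
The summands are nonnegative, so fixing the membership of some elements preserves regularity.

The multilinear extension of $g$ is $G(x)=\E[g(R(x))]$, where $R(x)$ contains each $e$ independently with probability $x_e$.
The potential and the inequality in the next lemma are essentially those of~\cite{FW,SVW}.

\begin{lemma}\label{lem:potential}
Let $g$ be monotone submodular with $g(\emptyset)=0$ and $g(e)\le1$ for all $e$, and let $\lambda:E\to[0,1]$.
Then $\Phi(S)=\lambda(S)+\int_0^1\ee^{t-1}t^{-1}G(t\bone_S)\,dt$ is regular, and for all sets $S$ and $O$,
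\[
  g(S)+\lambda(S)\ge(1-1/\ee)g(O)+\lambda(O)-\ip{\nabla\Phi(S)}{\bone_O-\bone_S}.
\]
An unbiased estimate of $\nabla\Phi(S)$ with entries in $[0,2]$ can be drawn with $O(n)$ queries.
\end{lemma}
\begin{proof}
By multilinearity, $\partial_e\Phi(S)=\lambda(e)+\int_0^1\ee^{t-1}\partial_eG(t\bone_S)\,dt$.
This gives submodularity and the first part of~\eqref{eq:regular}.
It also gives the estimate $\lambda(e)+\ee^{t-1}\partial_eg(R(t\bone_S))$ with $t$ uniform in $[0,1]$.
The sum in~\eqref{eq:regular} equals $-\int_0^1t\ee^{t-1}\frac{d}{dt}\partial_eG(t\bone_S)\,dt$.
Since $\partial_eG(t\bone_S)$ is nonincreasing and lies in $[0,1]$, this is at most $1$.
Finally, we have $\ip{\nabla G(t\bone_S)}{\bone_O}\ge g(O)-G(t\bone_S)$ and $\ip{\nabla G(t\bone_S)}{\bone_S}=\frac{d}{dt}G(t\bone_S)$.
Hence
\[
  \ip{\nabla\Phi(S)}{\bone_O-\bone_S}\ge\lambda(O)-\lambda(S)+\int_0^1\Bigl(\ee^{t-1}g(O)-\frac{d}{dt}\bigl(\ee^{t-1}G(t\bone_S)\bigr)\Bigr)dt,
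\]
and the integral equals $(1-1/\ee)g(O)-g(S)$.
\end{proof}

The following drift bound is of the type introduced by Hajek~\cite{Haj}.

\begin{lemma}\label{lem:drift}
Let $Z_0,\dots,Z_T$ be an adapted process with $Z_0\le\alpha$ and increments $\delta_t=Z_{t+1}-Z_t\in[-\beta,\beta]$.
Suppose that, conditionally on the past, $\E[\delta_t]\le-\E[\delta_t^2]/\beta$ whenever $Z_t>\alpha$.
Then $\Pr[\max_tZ_t>\alpha+\beta y]\le(1+\ee T)\ee^{-y}$.
\end{lemma}
\begin{proof}
Put $M_t=\exp((Z_t-\alpha)/\beta)$.
If $Z_t>\alpha$, then $\E[M_{t+1}]\le M_t$ conditionally, because $\ee^z\le1+z+z^2$ for $|z|\le1$.
Otherwise $M_{t+1}\le\ee$.
So $M_t+\ee(T-t)$ is a nonnegative supermartingale, and the maximal inequality applies.
\end{proof}

We also use the standard regret bound for online gradient ascent with a fixed step size.

\begin{lemma}[\cite{Zin}]\label{lem:ogd}
Let $P$ be a closed convex subset of a unit cube of dimension at most $n$, and let $x^1\in P$.
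Let $x^{j+1}$ be the Euclidean projection of $x^j+\gamma^j/(4n)$ onto $P$, where the $\gamma^j$ are arbitrary vectors with entries in $[0,2]$.
Then $\frac1{4n^2}\sum_{j=1}^{4n^2}\ip{\gamma^j}{y-x^j}\le1$ for every $y\in P$.
\end{lemma}

\section{Reduction}\label{sec:red}

Theorem~\ref{thm:main} follows from a guarantee whose additive loss is independent of $n$ and only polylogarithmic in the size of the linear part.

\begin{theorem}\label{thm:gl}
There is a randomized algorithm with the following property.
Its input is an integer $N\ge2$, a monotone submodular function $g$ with $g(\emptyset)=0$ and $g(e)\le1$ for all $e$, functions $\ell:E\to[0,N]$ and $w:E\to\bbR_+$, and a budget $B\ge0$.
In time $n^{O(\log^{15}N)}$, it outputs a set $S$ with $w(S)\le B$ such that, for every $O$ with $w(O)\le B$,
\[
  \E[g(S)+\ell(S)]\ge(1-1/\ee)g(O)+\ell(O)-\Lambda,\qquad\text{where }\Lambda=O(\log^{15}N).
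\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\lceil2/c\rceil$ and $h=\lceil\ee(\Lambda+1)\rceil$.
Every feasible set of size at most $h$ is a candidate.
For each feasible $H$ with $|H|=h$ and $f(H)>0$, put $v=f(H)/h$.
On the ground set $E_H=\{e\notin H:f_H(e)\le v\}$, define
\[
  \ell(e)=\frac{(1-c)f(e)}{cv},\qquad g(S)=\frac{f_H(S)}{cv}-\ell(S).
\]
Every marginal value of $e$ under $f$ is at least $(1-c)f(e)$.
Hence $g$ is monotone submodular and $\ell(e)\le1/c$.
Since $f_H(S)\le\sum_{e\in S}f(e)$, we have $g(S)\le f_H(S)/v$, and in particular $g(e)\le1$.
We apply Theorem~\ref{thm:gl} with budget $1-w(H)$, and make $H\cup S$ a candidate.
We output the best candidate.
The running time is as stated.

If $|O|\le h$ or $f(O)=0$, the output is optimal.
Otherwise, order $O$ greedily by marginal value, and let $H$ consist of the first $h$ elements.
Then $O'=O\setminus H\subseteq E_H$ and $v\ge f(O)/n$.
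Therefore
\begin{align*}
  \E[f(H\cup S)]&\ge f(O)-\frac{cv\,g(O')}{\ee}-cv\Lambda\\
  &\ge f(O)-\frac{c}{\ee}f_H(O')-\frac{c}{\ee}f(H)+cv
  \ge\Bigl(1-\frac c\ee+\frac cn\Bigr)f(O).\qedhere
\end{align*}
\end{proof}

By Markov's inequality applied to $f(O)-f(H\cup S)$, one run reaches $(1-c/\ee)f(O)$ with probability at least $1/n$.
The best of $n^2$ runs reaches it with probability at least $1-\ee^{-n}$.

\section{Proof of Theorem~\ref{thm:gl}}\label{sec:alg}

Throughout this section, $p(e)=\lfloor\ell(e)\rfloor\in\{0,\dots,N\}$, $\lambda=\ell-p$, and $u(e)=(p(e),w(e))$.
For vectors in $\bbR^2$, we write $(p,w)\preceq(p',w')$ if $p=p'$ and $w\le w'$.
Our goal is a set $S$ with $u(S)\preceq(p(O),B)$ that is good for $g+\lambda$.
Section~\ref{subsec:absorb} prepares the exchanges that cancel small errors in $u$.
Sections~\ref{subsec:chain} and~\ref{subsec:round} give a rounding procedure that makes only such errors.
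Section~\ref{subsec:final} presents the algorithm.

\subsection{Absorbing small errors}\label{subsec:absorb}

For $Q\subseteq R\subseteq E$, we say that $(R,Q)$ \emph{absorbs} an element $e$ if, for each $s\in\{-1,1\}$, there is $Q'\subseteq R$ with $u(Q')+s\,u(e)\preceq u(Q)$.

\begin{lemma}\label{lem:dichotomy}
Given $F\subseteq E$, we can list in time $n^{O(\log^6N)}$ triples $(R,F',I)$ with $F'\subseteq F$, $R,I\subseteq F\setminus F'$, and $|R|=O(\log^6N)$, such that the following holds.
For every $O\subseteq E$, some triple has $I=O\cap(F\setminus F')$, and $(R,R\cap O)$ absorbs every element of $F'$.
\end{lemma}
\begin{proof}
Choose $m=O(\log N)$ so that $\nu=(m+1)N+1$ satisfies $\log\nu+2\le(m+1)/8$, and put $\gamma=1/(4m^2)$.
For $e_0,\dots,e_m\in F$ and bits $b_1,\dots,b_m$, let $\chi\in\{0,1\}$ indicate that, for each $s\in\{-1,1\}$, there are bits $b'_1,\dots,b'_m$ with
\[
  \sum_{i=1}^mb'_iu(e_i)+s\,u(e_0)\preceq\sum_{i=1}^mb_iu(e_i).
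\]
A \emph{predictor} is a function $\psi:F\to\{-1,0,1\}$ obtained by fixing all arguments of $\chi$ except one pair $(e_i,b_i)$, and setting $\psi(e)=\chi|_{e_i=e,b_i=0}-\chi|_{e_i=e,b_i=1}$.

Fix $O$, and let $\sigma(e)=1$ for $e\in O$ and $\sigma(e)=-1$ otherwise.
We consider two kinds of \emph{strategies}, each with a payoff at every $e\in F$.
A predictor $\psi$ has payoff $\sigma(e)\psi(e)$.
A set $T\subseteq F$ with $|T|\le m$ has payoff $1$ if $e\in T$ or $(T,T\cap O)$ absorbs $e$, and payoff $0$ otherwise.

\medskip\noindent\emph{Step 1: against every distribution $\mu$ on $F$, some strategy has expected payoff at least $\gamma$.}
If $\mu$ has an atom of mass at least $\gamma$, take that singleton.
Otherwise, draw $e_0,\dots,e_m$ independently from $\mu$.

First let the bits be uniformly random.
For $b\in\{0,1\}^{m+1}$, write $u(b)=\sum_{i=0}^mb_iu(e_i)$.
Call $i$ \emph{stuck at $b$} if every $b'$ with $u(b')\preceq u(b)$ has $b'_i=b_i$.
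Consider the vectors $b$ that have at least $j$ stuck indices and a given first coordinate of $u(b)$.
They all agree with the heaviest of them on its stuck indices, so there are at most $2^{m+1-j}$ of them.
The first coordinate takes at most $\nu$ values.
Thus a uniform $b$ has at least $j$ stuck indices with probability at most $\nu2^{-j}$, and has at most $\log\nu+2$ stuck indices in expectation.
By symmetry, index $0$ is stuck with probability at most $1/8$.
If $\chi=0$, then index $0$ is stuck for one of the two values of $b_0$.
Hence $\E[\chi]\ge3/4$.

Now let the bits be the true ones, that is, $b_i=1$ exactly when $e_i\in O$.
Suppose that $\E[\chi]\ge1/2$.
The samples are distinct with probability at least $1-m^2\gamma=3/4$, so some set $T=\{e_1,\dots,e_m\}$ has expected payoff at least $1/4$.
Suppose instead that $\E[\chi]<1/2$.
Replace the random bits by the true bits one at a time.
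At some index $i$, the expectation of $\chi$ drops by at least $1/(4m)$.
The drop equals $\frac12\E[\sigma(e_i)\psi(e_i)]$, where $\psi$ is the predictor defined by the other arguments and is independent of $e_i$.
So some predictor has expected payoff at least $1/(2m)$.

\medskip\noindent\emph{Step 2: some $O(m^5)$ strategies have positive total payoff at every $e\in F$.}
By the minimax theorem, there is a random strategy whose expected payoff at every $e$ is at least $\gamma$.
Sort $F$ lexicographically by $(p,\sigma,w)$.
When $p(e)$ and $\sigma(e)$ are fixed, a payoff is determined by $2^{O(m)}$ linear inequalities in $w(e)$, apart from at most $m$ exceptional elements.
Hence every payoff changes its value at most $V=N2^{O(m)}$ times along the order.
We can therefore cut the order into at most $4V/\gamma+1$ intervals, inside each of which the expected number of changes is at most $\gamma/4$.
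The minimum of the payoff over an interval then has expectation at least $\gamma/2$.
By Hoeffding's inequality and a union bound over the intervals, $O(\gamma^{-2}\log(V/\gamma))=O(m^5)$ independent samples have the required property with positive probability.

\medskip\noindent\emph{Step 3: decoding.}
Let $R$ be the union of the sets among these strategies.
Let $F'$ consist of the elements of $F\setminus R$ absorbed by $(R,R\cap O)$.
If $T\subseteq R$ and $(T,T\cap O)$ absorbs $e$, then so does $(R,R\cap O)$.
Thus, at an element $e\in F\setminus(R\cup F')$ all the sets have payoff zero, and $\sigma(e)$ is the sign of the sum of the predictors.
Consequently $F'$ and $O\cap(F\setminus F')$ can be computed from $R$, $R\cap O$, and the predictors.
We try all $n^{O(m^6)}$ possibilities for these data.
\end{proof}

We call $z\in\bbR^2$ an \emph{$(F,M)$-error} if it is a sum of at most $M$ vectors of the form $\pm u(e)$ with $e\in F$, repetitions allowed.

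\begin{corollary}\label{cor:absorb}
For $M\ge1$, we can list in time $n^{O(M\log^6N)}$ triples $(R,F,I)$ with $R,I\subseteq E\setminus F$ and $|R|=O(M\log^6N)$, such that for every $O\subseteq E$ some triple has the following properties.
First, $I=O\setminus F$.
Second, for every $(F,M)$-error $z$, there is $I'$ with $I'\triangle I\subseteq R$ and $u(I')+z\preceq u(I)$.
\end{corollary}
\begin{proof}
Start with $F_0=E$, and apply Lemma~\ref{lem:dichotomy} to $F_{j-1}$ to get $(R_j,F_j,I_j)$ for $j=1,\dots,M$, branching over the whole list each time.
Put $F=F_M$, $R=\bigcup_jR_j$, and $I=\bigcup_jI_j$.
The sets $R_j$ are pairwise disjoint.
On the branch that is correct for $O$, each $(R_j,R_j\cap O)$ absorbs every element of $F$.
Use $R_j$ to cancel the $j$th summand of $z$.
\end{proof}

\subsection{A balancing Markov chain}\label{subsec:chain}

Here we round a vector with few coordinates while nearly preserving some linear forms.
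The procedure does not depend on $\Phi$.

\begin{lemma}\label{lem:balance}
Let $J\ge2$, and let $A$ be a matrix with $d$ rows, where $1\le d\le J$, and at most $J$ columns $a_i\in[-1,1]^d$.
Given a vector $x$ with one entry in $[0,1]$ per column, we can sample in time $\poly(J)$ a $0/1$ vector $X$ such that, for some $\Delta=O(d^4\log^4J)$,
\begin{itemize}
\item[(i)] $\E\ip{\nabla\Phi(X)}{x-X}\le\Delta$ for every regular $\Phi$, and
\item[(ii)] $\|A(X-x)\|_\infty\le\Delta$ with probability at least $1-J^{-3}$.
\end{itemize}
\end{lemma}

Put $v_i=x_i(1-x_i)$, $K=48d^2\ln J$, and $k_0=C_0K^2\log J$ for a large constant $C_0$.
For a set $C$ of columns, let $\Sigma_C=\sum_{i\in C}v_ia_ia_i^\top$, and let $\Sigma_C^+$ be its pseudoinverse.
We first treat a set of columns without outliers.

\begin{lemma}\label{lem:chain}
Suppose that $k_0\le k\le J$, that $\sum_{i\in C}v_i\le k$, and that $v_i>0$ and $a_i^\top\Sigma_C^+a_i\le K/k$ for all $i\in C$.
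Then Lemma~\ref{lem:balance} holds for the columns in $C$, with $\Delta=O(k_0)$ and failure probability $J^{-4}$.
\end{lemma}
\begin{proof}
Let $\kappa=k/k_0$.
For a state $X\in\{0,1\}^C$, define
\[
  W=\|X-x\|_1,\qquad U_i=a_i^\top\Sigma_C^+A(X-x),\qquad q_i=v_iU_i .
\]
Then $Aq=A(X-x)$.
By the Cauchy--Schwarz inequality, flipping a coordinate changes each $U_i$ by at most $K/k$.
Call $X$ \emph{good} if $W\le9k$ and $|U_i|\le1/(2\kappa)$ for all $i$.
A good state satisfies $\|A(X-x)\|_\infty\le\|q\|_1\le k_0$.

To initialize, take a vertex $y$ of $\{y\in[0,1]^C:Ay=Ax\}$ that minimizes the affine function $\sum_i(y_i(1-x_i)+(1-y_i)x_i)$.
This function equals $W$ at integral points and is at most $2k$ at $x$.
Rounding the at most $d$ fractional coordinates of $y$ gives a state $X^0$ with $W\le2k+d\le7k$ and $|U_i|\le dK/k\le1/(4\kappa)$.

In a good state, the chain picks $i\in C$ uniformly and resamples $X_i$, setting it to $1$ with probability $x_i-\kappa q_i$.
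This is a probability because $|\kappa q_i|\le v_i$.
In any other state, the chain stays put.
We run $T=J^2$ steps, and output $X^t$ for a uniform $t\in\{0,\dots,T-1\}$.

Let primes denote values after one step from a good state.
We have $\E[X'-X]=(x-X-\kappa q)/|C|$, and hence
\begin{equation}\label{eq:drift}
  \E[U'-U]=-\frac{1+\kappa}{|C|}U,\qquad \E[q'-q]=-\frac{1+\kappa}{|C|}q .
\end{equation}
Moreover, $\Pr[X'\ne X]\le(W+k)/|C|$.
A resampled coordinate has $\E|X_i'-x_i|\le3v_i$, so $\E[W'-W]\le(3k-W)/|C|$.
Thus Lemma~\ref{lem:drift} applies to $W$ with $\alpha=7k$, $\beta=2$, and $y=k$.
If $\pm U_i>1/(4\kappa)$, then the increment of $\pm U_i$ has mean at most $-1/(4|C|)$ and second moment at most $10K^2/(k|C|)$.
Thus Lemma~\ref{lem:drift} applies to $\pm U_i$ with $\alpha=1/(4\kappa)$, $\beta=40K^2/k$, and $y=k_0/(160K^2)$.
For large $C_0$, all states are therefore good with probability at least $1-J^{-4}$.
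This proves (ii).

For (i), consider the potential
\[
  \Psi(X)=\Phi(X)-\frac{\kappa}{1+\kappa}\ip{\nabla\Phi(X)}{q}.
\]
Only one coordinate changes in a step, so $\E[\Phi(X')-\Phi(X)]=\ip{\nabla\Phi(X)}{x-X-\kappa q}/|C|$.
By~\eqref{eq:drift}, the terms involving $\kappa q$ cancel in the drift of $\Psi$, and we get
\[
  \E[\Psi(X')-\Psi(X)]=\frac{\ip{\nabla\Phi(X)}{x-X}}{|C|}-\frac{\kappa}{1+\kappa}\E\ip{\nabla\Phi(X')-\nabla\Phi(X)}{q'} .
\]
All reachable states have $|q_i|\le v_i/\kappa$.
Therefore
\begin{equation}\label{eq:step}
  \ip{\nabla\Phi(X)}{x-X}\le|C|\,\E[\Psi(X')-\Psi(X)]+\frac{|C|}{\kappa}\sum_iv_i\E|\partial_i\Phi(X')-\partial_i\Phi(X)| .
\end{equation}
The number $\partial_i\Phi(X)$ increases only when an element is deleted.
By~\eqref{eq:regular}, its expected increase in a step is at most $1/|C|$.
As it stays in $[0,2]$, its expected total variation over $T$ steps is at most $2T/|C|+2$.
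Also, $\Psi$ varies by $O(J)$ over the reachable states.
Averaging~\eqref{eq:step} over the $T$ steps, we see that the good states contribute $O(1+k/\kappa)=O(k_0)$ to (i).
The other states contribute at most $2J\cdot J^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Round the entries of $x$ and $A$ to multiples of $1/J$, which affects (i) and (ii) by $O(1)$.
Fix the integral coordinates.
Let $C$ be the set of the others, and let $k=\sum_{i\in C}v_i$.
If $k<k_0$, round each coordinate to the nearest integer.
This moves $x$ by at most $2k_0$ in the $\ell_1$ norm.

Otherwise, keep $k$ fixed, and repeatedly remove from $C$ an index with $a_i^\top\Sigma_C^+a_i>K/k$.
The matrix $J^4\Sigma_C$ is integral and positive semidefinite, with trace at most $J^6$.
So the product of its nonzero eigenvalues lies in $[1,J^{6d}]$.
A removal either lowers the rank, or multiplies this product by $1-v_ia_i^\top\Sigma_C^+a_i\le\exp(-Kv_i/k)$.
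The rank drops at most $d$ times.
Hence the removed indices have
\[
  \sum_i v_i\le\frac d4+(d+1)\,\frac kK\,6d\ln J\le\frac k2 .
\]
Apply Lemma~\ref{lem:chain} to what is left of $C$, and recurse independently on the removed indices.

This produces $O(\log J)$ classes, of which at most $\log J$ use Lemma~\ref{lem:chain}.
The errors in (ii) add up over the classes.
So do the terms in (i), since $\Phi$ remains regular when we condition on all classes but one.
\end{proof}

\subsection{Rounding}\label{subsec:round}

Let $F\subseteq E$.
Choose an inclusion-wise maximal set $\{e_1,\dots,e_d\}\subseteq F$ whose subsets have distinct $p$-values.
Then $2^d\le dN+1$, so $d=O(\log N)$.
By maximality, there is a matrix $A_F\in\{-1,0,1\}^{d\times F}$, whose column $e$ depends only on $p(e)$, such that $p(e)=\sum_jA_F(j,e)p(e_j)$.
Thus
\begin{equation}\label{eq:basis}
  u(e)=\sum_{j=1}^dA_F(j,e)\,u(e_j)+(0,\tilde w(e))
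\end{equation}
for some $\tilde w:F\to\bbR$.
Put $J=2N(N+1)$.

\begin{lemma}\label{lem:round}
There is $M=O(\log^9N)$, depending only on $N$, with the following property.
Given $x\in[0,1]^F$ such that $A_Fx$ is integral, we can sample sets $S'\subseteq S\subseteq F$ in time $\poly(n,N)$ such that
\begin{itemize}
\item[(i)] $\E\ip{\nabla\Phi(S)}{x-\bone_S}\le M$ for every regular $\Phi$,
\item[(ii)] with probability at least $1-J^{-2}$, we have $u(S)\preceq u(x)+z$ for some $(F,M)$-error $z$, and
\item[(iii)] always, $|S\setminus S'|\le J$, $w(S')\le w(x)$, and $p(S')\ge p(x)-2JN$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\omega=\max_e|\tilde w(e)|$.
Append to $A_F$ the row $\tilde w/\omega$, or a zero row if $\omega=0$.
Call the result $A$ and its columns $a_e$.
Fix the elements with integral $x_e$.
Partition the others into at most $J$ \emph{cells}, such that in each cell $p$ is constant and the last coordinate of $a_e$ lies in an interval of length $1/N$.

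In each cell we run pivotal sampling, in order of nonincreasing weight.
The first element is the initial \emph{holder}.
Suppose that the holder has value $\phi$ and the next element is $e$.
Write $\phi+x_e=\iota+\phi'$ with $\iota\in\{0,1\}$ and $\phi'\in[0,1)$.
We give the two elements the values $(\iota,\phi')$ or $(\phi',\iota)$, with the probabilities that preserve their expectations.
The element with value $\iota$ is fixed, and the other is the new holder.
The holder's successive values and all these probabilities depend only on $x$.

Let $y$ be the final vector, so $\E[y]=x$.
For a cell $C$, let $\phi_C$ be the value of its last holder and $\bar a_C$ the expectation of that holder's column.
Independently of the pivotal steps, apply Lemma~\ref{lem:balance} to the columns $\bar a_C$ and the values $\phi_C$.
Use the resulting bits $X_C$ to decide the last holders.
This defines $S$.
Every prefix $C'$ of a cell contains $\lfloor x(C')\rfloor$ or $\lfloor x(C')\rfloor+1$ elements of $S$, so
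\begin{equation}\label{eq:prefix}
  \bigl|\,|S\cap C'|-x(C')\,\bigr|\le1 .
\end{equation}

For (iii), obtain $S'$ by deleting from each cell its first element in $S$, if there is one.
Then $|S'\cap C'|\le x(C')$ for every prefix, which gives $w(S')\le w(x)$.
The bound on $p(S')$ also follows from~\eqref{eq:prefix}.

For (i), condition on all the pivotal steps.
Lemma~\ref{lem:balance} gives $\E\ip{\nabla\Phi(S)}{y-\bone_S}\le\Delta=O(\log^8N)$.
It remains to show that $\E\ip{\nabla\Phi(S)}{y-x}\ge0$.
Consider one pivotal step, on elements $e$ and $e'$, and fix all other random choices.
For some $\alpha,\alpha'\ge0$, the step moves the vector by $\xi=\alpha(\bone_e-\bone_{e'})$ with probability $\alpha'/(\alpha+\alpha')$, and by $\xi=-\alpha'(\bone_e-\bone_{e'})$ otherwise.
Later choices do not depend on the identity of the holder.
So the two resulting sets $S$ are either equal, or of the form $T+e$ and $T+e'$, respectively.
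In the first case $\E\ip{\nabla\Phi(S)}{\xi}=0$.
In the second case, by submodularity,
\[
  \E\ip{\nabla\Phi(S)}{\xi}=\frac{\alpha\alpha'}{\alpha+\alpha'}\bigl(\partial_e\Phi(T)-\partial_e\Phi(T+e')+\partial_{e'}\Phi(T)-\partial_{e'}\Phi(T+e)\bigr)\ge0 .
\]
Summing over the steps proves (i).

For (ii), write
\[
  A(\bone_S-x)=\sum_C(X_C-\phi_C)\bar a_C+\sum_CY_C,\qquad Y_C=\sum_{e\in C}(\bone_S-x)_e(a_e-\bar a_C).
\]
Given $X$, the vectors $Y_C$ are independent and have mean zero.
Only the last coordinate of $Y_C$ can be nonzero.
Since the last coordinate of $a_e$ is monotone along the cell, \eqref{eq:prefix} and summation by parts give $\|Y_C\|_\infty\le2/N$.
As $J/N^2=O(1)$, Hoeffding's inequality gives $\|\sum_CY_C\|_\infty=O(\log N)$ with probability at least $1-J^{-3}$.
Together with Lemma~\ref{lem:balance}, we get $\|A(\bone_S-x)\|_\infty\le\Delta'$ with probability at least $1-J^{-2}$, for an integer $\Delta'=O(\log^8N)$.

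In this event $\zeta=A_F(\bone_S-x)$ is an integer vector with entries in $[-\Delta',\Delta']$, and~\eqref{eq:basis} gives
\[
  u(S)\preceq u(x)+\sum_j\zeta_ju(e_j)+\Delta'\cdot(0,\omega).
\]
Applying~\eqref{eq:basis} to an element with $|\tilde w(e)|=\omega$ shows that $(0,\omega)$ is an $(F,d+1)$-error.
So any $M\ge(2d+1)\Delta'$ suffices.
\end{proof}

\subsection{Putting things together}\label{subsec:final}

Algorithm~\ref{alg:main} uses the value $M$ from Lemma~\ref{lem:round}.

\begin{algorithm}[t]
\caption{$\textsc{SubmodularPlusLinear}(g,\ell,w,B,N)$}\label{alg:main}
\begin{algorithmic}[1]
\For{each triple $(R,F,I)$ of Corollary~\ref{cor:absorb} and each $b\in\{-n,\dots,n\}^d$}
  \State $P\gets\{x\in[0,1]^F:A_Fx=b,\ w(x)\le B-w(I)\}$. If $P=\emptyset$, skip this choice.
  \State Let $\Phi$ be the potential of Lemma~\ref{lem:potential} for $g_I$ and $\lambda$ on $F$, and pick $x^1\in P$.
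  \For{$j=1,\dots,4n^2$}
    \State Round $x^j$ to $(S_j,S'_j)$ by Lemma~\ref{lem:round}.
    \State Record $S'_j\cup I$, and record $S_j\cup I'$ for every $I'$ with $I'\triangle I\subseteq R$.
    \State Draw an unbiased estimate $\gamma^j$ of $\nabla\Phi(S_j)$.
    \State $x^{j+1}\gets$ the projection of $x^j+\gamma^j/(4n)$ onto $P$.
  \EndFor
\EndFor
\State \Return a recorded set of weight at most $B$ that maximizes $g+\ell$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
The running time is $n^{O(M\log^6N)}=n^{O(\log^{15}N)}$.
Consider the triple that is correct for $O$, and $b=A_F\bone_{O\cap F}$.
Then $\bone_{O\cap F}\in P$, and every $x\in P$ satisfies $u(x)+u(I)\preceq(p(O),B)$.

Let $j$ be uniform in $\{1,\dots,4n^2\}$.
Lemma~\ref{lem:ogd} gives $\E\ip{\nabla\Phi(S_j)}{\bone_{O\cap F}-x^j}\le1$, and Lemma~\ref{lem:round}~(i) gives $\E\ip{\nabla\Phi(S_j)}{x^j-\bone_{S_j}}\le M$.
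Write $h=g+\lambda$.
By Lemma~\ref{lem:potential} and $g(I)\ge0$,
\begin{equation}\label{eq:value}
  \E[h(S_j\cup I)]\ge(1-1/\ee)g(O)+\lambda(O)-M-1 .
\end{equation}

The marginal values of $h$ lie in $[0,2]$.
If the event in Lemma~\ref{lem:round}~(ii) occurs, then Corollary~\ref{cor:absorb} gives a recorded set with $u(S_j\cup I')\preceq(p(O),B)$.
This set is feasible, and its value under $g+\ell=h+p$ is at least $h(S_j\cup I)+p(O)-2|R|$.
Otherwise, we use the feasible set $S'_j\cup I$.
Its value is at least $h(S_j\cup I)+p(O)-2J(N+1)$.
This case has probability at most $J^{-2}$, and $2J(N+1)\le J^2$.
By~\eqref{eq:value}, the theorem holds with $\Lambda=M+2|R|+2=O(\log^{15}N)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The notation in this section is independent of Section~\ref{sec:alg}.
Let $q$ be a large prime, and set
\begin{gather*}
  s=2a+8,\quad k=q^{s-3},\quad r=q-1,\quad \rho=1-1/k,\quad L=\lceil\ln2k\rceil,\\
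  \eta=\frac1{k+1},\quad W=(k+1)^{q^2},\quad c=\frac{\eta}{W},\quad \beta=\frac{\epsilon_0}{kL^3},\quad t=\Bigl\lfloor\frac{\beta kr}{20}\Bigr\rfloor .
\end{gather*}
Constants in $O(\cdot)$ may depend on $a$ but not on $\epsilon_0$, and $\epsilon_0>0$ is a sufficiently small constant.
For fixed $\epsilon_0$, we have $t=\Theta(q/\log^3q)$ and $\log(1/c)=\Theta(q^2\log q)$.
It therefore suffices to prove a lower bound of $n^{t/4}$ queries.

\subsection{The instance}

A \emph{label} is the graph in $\mathbb F_q^2$ of a polynomial of degree at most $s$.
Distinct labels share at most $s$ points.
Grouping polynomials that differ by a constant, we split the labels into $q^s$ \emph{parallel classes}, each of which partitions $\mathbb F_q^2$.
The ground set has $\mu=\lceil2^{\log^a(1/c)}\rceil$ elements for each label, so $n=\mu q^{s+1}=\mu^{1+o(1)}$.
Let $\lambda(e)$ be the label of $e$.
Identifying the points with $0,\dots,q^2-1$, define the weights and the budget by
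\[
  w(e)=W+\sum_{z\in\lambda(e)}(k+1)^z,\qquad B=kW+\frac kq\sum_{z=0}^{q^2-1}(k+1)^z<(k+1)W .
\]
Dividing the weights by $B$ gives an instance with budget $1$.
A feasible set has at most $k$ elements.
By uniqueness of expansions in base $k+1$, we have $w(S)=B$ exactly when $|S|=k$ and the labels of $S$ cover every point $k/q$ times.

To choose the hidden set $O$, pick $k/q$ distinct parallel classes uniformly at random, and then pick one uniformly random element for each of their $k$ labels.
Then $w(O)=B$.

Let $K(e,e')=|\lambda(e)\cap\lambda(e')|-1$ if $\lambda(e)\ne\lambda(e')$, and let $K(e,e')=0$ otherwise.
Let $Q(S)$ be the sum of $K$ over the unordered pairs in $S$, and let $T(S)$ be the number of pairs in $S$ with equal labels.
Define
\[
  \pi(S)=-Q(S)-\frac{|S|}{k}T(S),\qquad \bar U(S)=\rho^{|S|}\bigl(k+\beta\pi(S)\bigr).
\]
The function $\pi$ is a multilinear polynomial with quadratic coefficients $O(1)$, cubic coefficients $O(1/k)$, and no other terms.
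Hence, on sets of size at most $k(L+2)$,
\begin{equation}\label{eq:smooth}
  \text{every difference of $\pi$ of order $l\in\{0,\dots,4\}$ is }O(L^3k^{2-l}).
\end{equation}
Let $\bar g(S)=k-\max(1,\bar U(S))$ if $|S|\le k(L+1)$, and let $\bar g(S)=k-1$ otherwise.
The function that the algorithm will see is $\bar f=w+\eta\bar g$.

\begin{lemma}\label{lem:public}
If $w(S)\le B$, then $\bar f(S)\le B+\eta\bigl((1-1/\ee)k+1-5t/2\bigr)$.
\end{lemma}
\begin{proof}
If $w(S)\le B-1$, then $\bar f(S)\le B-1+\eta k<B$.
If $w(S)=B$, we count intersections point by point and get
\[
  Q(S)+rT(S)=q^2\binom{k/q}{2}-\binom k2=-\frac{kr}2 .
\]
So $\pi(S)=kr/2+(r-1)T(S)\ge kr/2$.
Since $k\rho^k\ge(k-1)/\ee$ and $\rho^k\ge1/4$, we obtain $\bar U(S)\ge k/\ee-1+\beta kr/8\ge k/\ee-1+5t/2$.
\end{proof}

\subsection{Hiding the optimal solution}

For a set $S$, write $A=S\setminus O$, $Y=S\cap O$, and $j=|Y|$.
For $o\in O$, let $m_o$ be the number of elements of $A$ with label $\lambda(o)$, and put
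\[
  D(A)=\sum_{o\in O}\ \sum_{l=0}^{m_o-1}(r-l)_+ .
\]

\begin{lemma}\label{lem:hide}
There is a monotone submodular function $g_O:2^E\to[0,k]$ with $g_O(\emptyset)=0$, $g_O(e)=1$ for all $e$, and $g_O(O)\ge k-2t-1$, such that $g_O(S)=\bar g(S)$ whenever $|S|>k(L+1)$, and whenever $j\le t$ and $D(A)\le k$.
\end{lemma}
\begin{proof}
We first work on the sets with $|A|\le kL+2$.
We write $\partial_A^l\partial_Y^m$ for any forward difference in $l$ distinct elements of $E\setminus S$ outside $O$ and $m$ distinct elements of $O\setminus Y$, staying within this range.

\medskip\noindent\emph{Step 1: linearization in $Y$.}
Let $F(A,Y)=\rho^j\pi(A\cup Y)$.
Its differences also satisfy the bounds in~\eqref{eq:smooth}.
Define
\begin{gather*}
  b_o(A)=F(A,\{o\})-\pi(A),\qquad Z(A,Y)=F(A,Y)-\pi(A)-\sum_{o\in Y}b_o(A),\\
  \delta(A)=\pi(A)+\sum_{o\in O}b_o(A)=\rho\sum_{o\in O}\bigl(\pi(A+o)-\pi(A)\bigr).
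\end{gather*}
Then $F=-\sum_{o\in O\setminus Y}b_o+\delta+Z$.
The labels of $O$ cover every point $k/q$ times.
Hence $\sum_{o\in O}K(e,o)$ equals $-r$ if $\lambda(e)$ is a label of $O$, and equals $0$ otherwise.
It follows that
\begin{equation}\label{eq:deficit}
  \frac{\delta(A)}\rho=\Bigl(r-\frac{|A|+1}k\Bigr)\sum_om_o-T(A)\le\sum_o\Bigl(rm_o-\binom{m_o}2\Bigr)\le D(A).
\end{equation}
In particular, $\delta(A)\le D(A)$.

\medskip\noindent\emph{Step 2: the construction.}
Let $\theta=(j-t)_+/(k-t)$.
Let $\chi=\chi_0(j/t)$, where $\chi_0$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Let $V_0=k\rho^j$ for $j\le2t$, and let $V_0=\rho^{2t}(k+2t-j)$ for $j\ge2t$.
Define
\begin{gather*}
  P=-\sum_{o\in O\setminus Y}b_o+(1-\theta)\delta+\theta k-\Bigl(\frac jk-\theta\Bigr)(D-k)_++\chi Z,\\
  V=V_0+\beta P,\qquad U=\rho^{|A|}V .
\end{gather*}
If $j\le t$ and $D\le k$, then $P=F$, and so $U(S)=\bar U(S)$.
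At $S=O$ we have $P=k$, and so $U(O)\le2t+1$.

\medskip\noindent\emph{Step 3: bounds on differences.}
We claim that
\begin{align}
  \partial_A^lP&=O\bigl(L^3k^{1-l}(k-j+t)\bigr)&&(l=0,1,2),\label{eq:P1}\\
  \partial_A^l\partial_YP&=O(L^3k^{1-l})&&(l=0,1),\label{eq:P2}\\
  \partial_Y^2P&\ge-O(L^3)\ \text{ if }j<2t,&&\text{and }\ \partial_Y^2P\ge0\ \text{ otherwise}.\label{eq:P3}
\end{align}
The bounds~\eqref{eq:P1} and~\eqref{eq:P2} hold for each of the five terms of $P$, by the following facts.
\begin{itemize}
\item We have $\partial_A^lb_o=O(L^3k^{1-l})$, and the first term has $k-j$ summands.
\item We have $\partial_A^l\delta=O(L^3k^{2-l})$, $0\le1-\theta\le2(k-j)/k$, and $0\le\partial_Y\theta\le2/k$.
\item We have $0\le j/k-\theta\le2t(k-j)/k^2$ and $tr\le k$.
The function $(D-k)_+$ is $O(rkL)$, and its first and second differences are at most $r$ in absolute value.
\item The function $Z$ and its first differences in $Y$ vanish at $Y=\emptyset$, and $\partial_A^l\partial_Y^2Z=\partial_A^l\partial_Y^2F=O(L^3k^{-l})$.
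Also $\partial_Y^m\chi=O(t^{-m})$.
So $\partial_A^l\partial_Y^m(\chi Z)=O(L^3k^{-l}t^{2-m})$ for $l,m\le2$ and $j<2t$.
These differences vanish for $j\ge2t$.
\end{itemize}
For~\eqref{eq:P3}, note that $P-\chi Z$ is an affine function of $\bone_Y$ plus $\theta\cdot(k-\delta+(D-k)_+)$.
Here $\theta$ is convex in $j$, and its coefficient is nonnegative by~\eqref{eq:deficit}.
This proves the claim.

\medskip\noindent\emph{Step 4: $U$ is nonincreasing and supermodular.}
We have $(k-j+t)/2\le V_0\le k$ and $\partial_YV_0\le-1/2$.
Further, $\partial_Y^2V_0\ge1/(2k)$ for $j<2t$, and $\partial_Y^2V_0=0$ otherwise.
As $\beta L^3=\epsilon_0/k$, for small $\epsilon_0$ the bounds~\eqref{eq:P1}--\eqref{eq:P3} give
\[
  0<V\le2k,\quad |\partial_A^lV|\le\frac{V}{3k^l}\ \ (l=1,2),\quad \partial_YV\le-\frac13,\quad |\partial_A\partial_YV|\le\frac1{3k},\quad \partial_Y^2V\ge0 .
\]
Hence $\partial_YU\le0$ and $\partial_Y^2U\ge0$.
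For distinct $e,e'\notin O\cup A$ and $o\in O\setminus Y$, we also get
\begin{align*}
  \rho^{-|A|}\partial_eU&=-V/k+\rho\,\partial_eV\le0,\\
  \rho^{-|A|}\partial_e\partial_oU&=-\partial_oV/k+\rho\,\partial_e\partial_oV\ge0,\\
  \rho^{-|A|}\partial_e\partial_{e'}U&=V/k^2-(\rho/k)(\partial_eV+\partial_{e'}V)+\rho^2\partial_e\partial_{e'}V\ge0 .
\end{align*}

\medskip\noindent\emph{Step 5: truncation.}
The function $\max(1,U)$ is again nonincreasing and supermodular, because $y\mapsto\max(1,y)$ is convex and nondecreasing.
It equals $1$ when $|A|\ge kL$, since $2k\rho^{kL}\le1$.
Extending it by $1$ to all larger $A$ thus preserves both properties.
Let $g_O$ be $k$ minus this extension.

If $|A|\le kL$, $j\le t$, and $D\le k$, then $g_O(S)=\bar g(S)$ by Step~2.
If $|A|>kL$, then both functions equal $k-1$, because~\eqref{eq:smooth} gives $\bar U(S)\le2k\rho^{|S|}\le1$ for $kL<|S|\le k(L+1)$.
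This includes the case $|S|>k(L+1)$.
In particular, $g_O(\emptyset)=0$ and $g_O(e)=k-\rho k=1$.
The bound on $g_O(O)$ follows from Step~2.
\end{proof}

\begin{lemma}\label{lem:rare}
For every fixed set $S$, we have $\Pr_O[g_O(S)\ne\bar g(S)]\le2n^{-t/2}$.
\end{lemma}
\begin{proof}
We may assume that $|S|\le k(L+1)$.
Any $t$ given elements all lie in $O$ with probability at most $\mu^{-t}$.
So $\Pr[j>t]\le(|S|/\mu)^t\le n^{-t/2}$.

Let $y=k/q^3=q^{2a+2}$.
The probability that at least $y$ of the chosen parallel classes contain a label of $S$ is at most
\[
  \binom{|S|}{y}\Bigl(\frac{k}{q^{s+1}}\Bigr)^y\le\Bigl(\frac{\ee(L+1)}q\Bigr)^y\le2^{-y}\le n^{-t/2},
\]
where we used $t\log n=O(q^{2a+1}\log^aq)$.
Outside this event, at most $qy$ labels of $O$ occur in $S$.
Each contributes at most $q^2$ to $D(A)$, so $D(A)\le k$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
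The function $f_O=w+\eta g_O$ is monotone submodular, and its curvature is at most $\eta/W=c$.
Since $f_O(O)\le(k+2)W$ and $c(k+2)\le1$, we have
\begin{align*}
  \Bigl(1-\frac c\ee-c^2\Bigr)f_O(O)&\ge B+\eta(k-2t-1)-\frac{\eta(k+2)}\ee-\eta\\
  &\ge B+\eta\bigl((1-1/\ee)k-2t-3\bigr).
\end{align*}

Consider an algorithm that makes at most $n^{t/4}$ queries and outputs a feasible set.
Regard the output as one more query.
Fix the algorithm's random choices, and run it on $\bar f$ up to this number of queries.
The weights, the budget, and hence the queries do not depend on $O$.
By Lemma~\ref{lem:rare}, with probability at least $1-1/k$ all answers agree with $f_O$, and then the run on $f_O$ is identical.
In any case, a feasible set has value at most $B+\eta k$.
By Lemma~\ref{lem:public}, the expected value of the output on $f_O$, for a random $O$, is at most
\[
  B+\eta\bigl((1-1/\ee)k+2-5t/2\bigr).
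\]
For $t>10$, this is smaller than the previous bound.
So the algorithm misses the ratio $1-c/\ee-c^2$ on some $f_O$.
\end{proof}

\section{The Budget Allocation Problem}\label{sec:app}

We close with the application considered in~\cite{Yos}, the budget allocation problem of Alon, Gamzu, and Tennenholtz~\cite{AGT}.
Each channel $a$ offers a set $E_a$ of identical units, each of cost $w(a)$, and $E$ is the union of these sets.
A customer $b$ is adjacent to a set $\Gamma(b)$ of channels.
Every purchased unit of $a\in\Gamma(b)$ activates $b$ independently with probability $p(a)$.
The expected number of activated customers is
\[
  f(S)=\sum_b\Bigl(1-\prod_{a\in\Gamma(b)}(1-p(a))^{|S\cap E_a|}\Bigr).
\]

\begin{corollary}
Suppose that $\sum_{a\in\Gamma(b)}|E_a|\,p(a)\le c$ for every customer $b$, where $0<c\le1$.
Then budget allocation admits a randomized $(1-c/\ee)$-approximation in time $|E|^{O(\log^{15}(2/c))}$, up to the cost of evaluating $f$.
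\end{corollary}
\begin{proof}
The function $f$ is a weighted coverage function, so it is monotone submodular.
For any purchase, each customer stays inactive with probability at least $1-c$.
Hence every marginal value of a unit $e$ is at least $(1-c)f(e)$, that is, $c_f\le c$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

The improvement matters most when $c$ is small.
Solving the knapsack problem for the singleton values already gives a ratio close to $1-c$.
To beat that, the algorithm of~\cite{Yos} needs $\epsilon<c$, and its running time bound is then exponential in $1/c$.

\begin{thebibliography}{99}\small
\bibitem{AGT} N.~Alon, I.~Gamzu, and M.~Tennenholtz. Optimizing budget allocation among channels and influencers. In \emph{WWW}, 2012.
\bibitem{ALS} R.~Alweiss, Y.~P. Liu, and M.~Sawhney. Discrepancy minimization via a self-balancing walk. In \emph{STOC}, 2021.
\bibitem{CC} M.~Conforti and G.~Cornu\'ejols. Submodular set functions, matroids and the greedy algorithm: tight worst-case bounds and some generalizations of the Rado--Edmonds theorem. \emph{Discrete Appl. Math.}, 7, 1984.
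\bibitem{DT} J.-C. Deville and Y.~Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika}, 85, 1998.
\bibitem{DV} J.~Dunagan and S.~Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. Syst. Sci.}, 68, 2004.
\bibitem{EN} A.~Ene and H.~L. Nguyen. A nearly-linear time algorithm for submodular maximization with a knapsack constraint. In \emph{ICALP}, 2019.
\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45, 1998.
\bibitem{Fel} M.~Feldman. Guess free maximization of submodular and linear sums. \emph{Algorithmica}, 83, 2021.
\bibitem{FNS} M.~Feldman, Z.~Nutov, and E.~Shoham. Practical budgeted submodular maximization. \emph{Algorithmica}, 85, 2023.
\bibitem{FW} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 43, 2014.
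\bibitem{GKSS} A.~Ganz Rozenman, A.~Kulik, R.~Schwartz, and M.~Singh. A Poisson process for submodular maximization. arXiv:2605.03071, 2026.
\bibitem{Haj} B.~Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.}, 14, 1982.
\bibitem{HFWK} C.~Harshaw, M.~Feldman, J.~Ward, and A.~Karbasi. Submodular maximization beyond non-negativity: guarantees, fast algorithms, and applications. In \emph{ICML}, 2019.
\bibitem{Jiang} Z.~Jiang, S.~Chen, H.~Zhang, W.~Yang, and S.~Chen. Faster greedy algorithms and a query lower bound for knapsack-constrained monotone submodular maximization. arXiv:2612.21633, 2026.
\bibitem{KLM} D.~M. Kane, S.~Lovett, and S.~Moran. Near-optimal linear decision trees for $k$-SUM and related problems. \emph{J. ACM}, 66, 2019.
\bibitem{KSS} A.~Kulik, R.~Schwartz, and H.~Shachnai. A refined analysis of submodular greedy. \emph{Oper. Res. Lett.}, 49, 2021.
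\bibitem{MSSU} E.~Mizrachi, R.~Schwartz, J.~Spoerhase, and S.~Uniyal. A tight approximation for submodular maximization with mixed packing and covering constraints. In \emph{ICALP}, 2019.
\bibitem{MY} S.~Moran and A.~Yehudayoff. Sample compression schemes for VC classes. \emph{J. ACM}, 63, 2016.
\bibitem{NW} G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3, 1978.
\bibitem{Svi} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 32, 2004.
\bibitem{SVW} M.~Sviridenko, J.~Vondr\'ak, and J.~Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Math. Oper. Res.}, 42, 2017.
\bibitem{Yao} A.~C. Yao. Theory and applications of trapdoor functions. In \emph{FOCS}, 1982.
\bibitem{Yos} Y.~Yoshida. Maximizing a monotone submodular function with a bounded curvature under a knapsack constraint. \emph{SIAM J. Discrete Math.}, 33, 2019. arXiv:1607.04527.
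\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
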